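# A short proof of the Crystalline Boundedness Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\varphi,G)$ be a latticed $F$-isocrystal with a group over an algebraically closed field of characteristic $p$. Vasiu proved that the isomorphism class of $(M,g\varphi,G)$ depends only on $g$ modulo an effectively bounded power $p^n$. We give an elementary proof, based on one linear relation among the iterates of Frobenius. It uses neither the classification of $F$-isocrystals nor group smoothenings. It shows that $n=s(\dim G_{B(k)}-1)+2$ suffices, where $p^s$ clears the denominators of $\varphi$ on the Lie lattice of $G$. We also give a short proof of the second main theorem of Vasiu's paper, which says that Newton polygon strata are affine over the base.

## §1 Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Write $W=W(k)$ for its Witt ring, $B=W[\frac1p]$, and $\sigma$ for the Frobenius automorphism. Put $\varepsilon=1$ if $p\ge3$ and $\varepsilon=2$ if $p=2$.

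A $p$-divisible group over $k$ can be recovered from a truncation whose level is bounded in terms of its height. In [14], Vasiu extended this fact to $F$-crystals with arbitrary Hodge slopes and arbitrary group structure, and used the extension to prove a purity theorem. We reprove both results in full generality, without using any statement of [14].

**1.1. Definitions.** **(a)** Following [14], a *latticed $F$-isocrystal with a group* over $k$ is a triple $(M,\varphi,G)$ made of:

- a free $W$-module $M$ of finite rank $r\ge 1$;
- a $\sigma$-linear bijection $\varphi$ of $M[\frac1p]$;
- a flat, closed subgroup scheme $G$ of $\mathbf{GL}_M$ such that $G_B$ is connected and $\varphi\,\mathrm{Lie}(G_B)\,\varphi^{-1}=\mathrm{Lie}(G_B)$.

Isomorphisms of such triples are the $W$-linear isomorphisms compatible with the Frobenius maps and with the groups. If $\varphi(M)\subseteq M$, the pair $(M,\varphi)$ is an *$F$-crystal*.

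**(b)** Put
$$E=\mathrm{End}(M),\qquad L=\mathrm{Lie}(G_B)\cap E,\qquad v=\dim G_B=\mathrm{rank}\,L .$$
Let $s$ be the least non-negative integer such that $\varphi L\varphi^{-1}\subseteq p^{-s}L$.

**1.2. Main Theorem A (Crystalline Boundedness Principle).** *Let $(M,\varphi,G)$ be as in 1.1, and put*
$$c=s(v-1),\qquad n_{\rm fam}=c+\varepsilon .$$
*Let $n\ge n_{\rm fam}$, and let $g,u\in G(W)$ with $u\equiv 1_M \bmod p^n$. Then some $\gamma\in G(W)$ with $\gamma\equiv1_M\bmod p^{n-c}$ is an isomorphism from $(M,ug\varphi,G)$ to $(M,g\varphi,G)$.*

This contains [14, Main Theorem A], including the uniformity in $g$ and the effectivity. If $p^{e+h}M\subseteq\varphi(M)\subseteq p^eM$ for some integers $e$ and $h$, then $\varphi E\varphi^{-1}\subseteq p^{-h}E$, so $s\le h$. Hence
$$n_{\rm fam}\le h(r^2-1)+\varepsilon \tag{1}$$
for every $G$, however singular.

**1.3. Corollary.** **(a)** *Let $(M,\varphi)$ be an $F$-crystal of rank $r$ over $k$ with $p^hM\subseteq\varphi(M)$, and let $N\ge hr^2+\varepsilon$. An $F$-crystal whose reduction mod $p^N$ is isomorphic to that of $(M,\varphi)$ is isomorphic to $(M,\varphi)$.*

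**(b)** *A $p$-divisible group $D$ of height $r$ over $k$ is determined up to isomorphism by $D[p^{r^2+\varepsilon}]$.*

**1.4. On the proof of Main Theorem A.** Let $F$ be conjugation by $g\varphi$. To first order, the theorem asks for a solution of $x-F(x)=y$, for $y\in L$, with a denominator bounded independently of $g$ and $y$.

The vectors $y,F(y),\dots,F^v(y)$ are linearly dependent. After the relation between them is multiplied by a suitable scalar, it telescopes and exhibits a solution in the $W$-span of $y,\dots,F^{v-1}(y)$. This gives the denominator $p^{s(v-1)}$ at once (see 2.2.2). A successive approximation then finishes the proof. It takes place in $L$ rather than in the Lie algebra of a smooth model, so the singularities of $G$ play no role.

**1.5. Earlier work.** For $p$-divisible groups, boundedness goes back to Manin [7]; see also Oort [8]. Traverso [12] obtained the level $d(r-d)+1$ in dimension $d$, and gave a simpler proof of a weaker bound in [13]. We know these two papers through the account of Lau, Nicole and Vasiu [5], who found the optimal level. Corollary 1.3 (b) does not compete with these sharp estimates.

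The closest work is [14], and we take from it the idea of correcting $u$ by an infinite product of exponentials. There the linear equation is solved by the "stairs method", on a sublattice adapted to the Dieudonné–Manin classification. The exponent of this sublattice is bounded by a double induction [14, 2.4.1], and $G$ is first replaced by its group smoothening [14, 2.7]. Lemma 2.2.2 replaces the stairs method and the double induction, and Lemma 2.3.1 makes the smoothening unnecessary.

When $G$ is the unit group of an algebra, Vasiu [15] gave a finer bound for each individual $\varphi$, the level torsion, which is defined using the slope decomposition. Xiao [17] showed that it is sharp for non-ordinary $F$-crystals. For reductive groups in equal characteristic there are analogues of 1.2 due to Hartl and Viehmann [3, Thm. 10.1] and to Viehmann and Wu [16, Prop. 2.3]. The proof in [16] uses fundamental alcoves and a finiteness theorem of Rapoport and Zink [10].

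The tools behind 2.2.2 are classical. Twisted polynomial relations are standard in the theory of isocrystals [7], [1, Ch. IV]. The scalar we use is an integrating factor, found from the adjoint operator in the sense of Ore [9]. The surjectivity of $1-F$, without a bound, is well known. We have not seen the bound of 2.2.2, or this proof of 1.2, elsewhere.

**1.6. Main Theorem B.** *Let $\mathfrak C$ be an $F$-crystal in locally free sheaves of finite rank over a reduced $\mathbf F_p$-scheme $S$. Every stratum of the Newton polygon stratification defined by $\mathfrak C$ is affine over $S$.*

This is [14, Main Theorem B]. It strengthens the purity theorem of de Jong and Oort [2], and it was refined by Li and Vasiu [6]. The proofs in [14] and [6] glue truncated morphisms across points of codimension one, using Katz's isogeny theorems and a lifting theorem for truncated homomorphisms. We instead show that an exact eigenvector at the generic point is regular on the stratum, so nothing has to be glued. We keep the reduction to finite type and the use of duals from [14, 6.2 and 6.1.6], and the use of exterior powers from [6].

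## §2 Preliminaries

Subsections 2.2 and 2.3 contain all that is needed for Main Theorem A. The results recalled in 2.4 are used only in §4.

**2.1. Notations and conventions.** Congruences between elements of $E$ are taken modulo $p^nE$. As $G$ is closed in $\mathbf{GL}_M$, we have $G(W)=G(B)\cap\mathbf{GL}_M(W)$. This group is $p$-adically closed, and it normalizes $L$.

For a perfect $\mathbf F_p$-algebra $R$, put $B(R)=W(R)[\frac1p]$. Each of its elements has a unique expansion $\sum_{i\gg-\infty}p^i[a_i]$, and we call the $a_i\in R$ its *digits*. If $R$ is a subring of a perfect ring $R'$, then $B(R)$ consists of the elements of $B(R')$ whose digits lie in $R$.

**2.2. Estimates.** We first solve a scalar equation, and then the equation $x-F(x)=y$.

**2.2.1. Lemma.** *If $a_0,\dots,a_v\in W$ are not all divisible by $p$, then the map*
$$T:W\to W,\qquad T(t)=\sum_{i=0}^v\sigma^{-i}(a_it),$$
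*is surjective.*

*Proof:* Modulo $p$, the $p^v$-th power of $T(t)$ is $\sum_i(\bar a_i\bar t)^{p^{v-i}}$. This is a non-constant polynomial in $\bar t$, so $T$ is surjective modulo $p$. As $T$ is $\mathbf Z_p$-linear and $W$ is $p$-adically complete, $T$ is surjective. $\square$

**2.2.2. Key Lemma.** *Let $L$ be any free $W$-module of rank $v\ge1$. Let $F$ be a $\sigma$-linear endomorphism of $L[\frac1p]$ with $F(L)\subseteq p^{-s}L$, where $s\ge0$. For every $y\in L$ there is $x\in p^{-s(v-1)}L$ such that $x-F(x)=y$.*

*Proof:* Choose a linear relation $\sum_{i=0}^va_iF^i(y)=0$, scaled so that the $a_i$ lie in $W$ and are not all divisible by $p$. By 2.2.1 there is $t\in W$ with $T(t)=1$. The vectors $z_i=\sigma^{-i}(a_it)\,y\in L$ satisfy
$$\sum_{i=0}^v z_i=y,\qquad \sum_{i=0}^vF^i(z_i)=t\sum_{i=0}^va_iF^i(y)=0 .$$
Put
$$x=\sum_{i=1}^v(1+F+\dots+F^{i-1})(z_i).$$
Then $x\in p^{-s(v-1)}L$, and $x-F(x)=\sum_{i=0}^v\big(z_i-F^i(z_i)\big)=y$. $\square$

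**2.3. Exponentials.** For $n\ge\varepsilon$, the usual power series give mutually inverse bijections
$$\exp:p^nE\to1_M+p^nE,\qquad \log:1_M+p^nE\to p^nE .$$

**2.3.1. Lemma.** *Let $x\in p^\varepsilon E$.*

**(a)** *If $n\ge\varepsilon$ and $y\in p^nE$, then $\exp(x)\exp(y)\equiv\exp(x+y)\bmod p^{n+1}$.*

**(b)** *We have $\exp(x)\in G(W)$ if and only if $x\in L$.*

*Proof:* (a) Let $j\ge2$. Every monomial of $(x+y)^j-x^j$ contains $y$, so it is divisible by $p^{n+\varepsilon(j-1)}$. Moreover
$$\mathrm{ord}_p(j!)\le\frac{j-1}{p-1}<\varepsilon(j-1).$$
Hence $\exp(x+y)\equiv\exp(x)+y\bmod p^{n+1}$. The case $x=0$ gives $\exp(y)\equiv1_M+y \bmod p^{n+1}$. Since $\exp(x)\equiv 1_M\bmod p$, we also get $\exp(x)\exp(y)\equiv\exp(x)+y \bmod p^{n+1}$.

(b) This is standard, and we recall the argument. Let $J$ be the ideal of polynomial functions on $E[\frac1p]$ that vanish on $G_B$. Let $\partial$ be the left invariant derivation $(\partial f)(a)=df_a(ax)$. Then $x\in \mathrm{Lie}(G_B)$ if and only if $(\partial f)(1_M)=0$ for all $f\in J$, and in that case $\partial J\subseteq J$. For $f\in J$ and $t\in W$ we have
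$$f(\exp(tx))=\sum_{j\ge0}\frac{(\partial^jf)(1_M)}{j!}\,t^j. \tag{2}$$
The coefficients of this series tend to $0$, because $x^j/j!\to0$.

If $x\in L$, all the coefficients vanish. Taking $t=1$ gives $\exp(x)\in G(B)\cap\mathbf{GL}_M(W)=G(W)$.

Conversely, suppose $\exp(x)\in G(W)$. Then (2) vanishes at every $t\in\mathbf Z$, since $\exp(tx)=\exp(x)^t$. A non-zero power series whose coefficients tend to $0$ has finitely many zeros in $W$ (Strassmann's theorem). So $(\partial f)(1_M)=0$ for all $f\in J$, and $x\in L$. $\square$

**2.4. Three classical results.** We view a Newton polygon of rank $r$ as a convex function on $[0,r]$. Its value at an integer $a$ is the sum of the $a$ smallest slopes. Its vertices have integer coordinates.

**(a)** (Dieudonné–Manin; [7], [1, Ch. IV].) An $F$-isocrystal over an algebraically closed field is a direct sum of isocrystals with a basis on which Frobenius acts by $e_1\mapsto\dots\mapsto e_q\mapsto p^le_1$. Here $\gcd(l,q)=1$, and the slope is $l/q$. We use three consequences.

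- The fixed vectors form a $\mathbf Q_p$-space whose dimension is the multiplicity of the slope $0$.
- If all slopes are non-negative, then some lattice is stable under Frobenius.
- The slopes of the $a$-th exterior power are the sums of $a$ slopes with distinct indices.

**(b)** (Grothendieck–Katz; [4, 2.3.1 and 2.3.2].) For an $F$-crystal over an $\mathbf F_p$-scheme, the locus where the Newton polygon lies on or above a given polygon is closed. Locally only finitely many polygons occur. Thus the locus where the Newton polygon equals a given polygon is locally closed. With their reduced structures, these loci are the *strata*.

**(c)** (Chevalley's theorem for integral morphisms; [11, Tag 05YU].) If $X\to Y$ is an integral, surjective morphism of schemes and $X$ is affine, then $Y$ is affine.

## §3 Proof of Main Theorem A and complements

**3.1. Proof of 1.2.** If $v=0$, then $G(W)$ is trivial, so assume $v\ge1$. Put $\psi=g\varphi$ and $F(x)=\psi x\psi^{-1}$. The map $F$ is a continuous, $\sigma$-linear ring automorphism of $E[\frac1p]$. As $g$ normalizes $L$, we have $F(L)\subseteq p^{-s}L$.

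**3.1.1. Claim.** *Let $m\ge c+\varepsilon$, and let $u_m\in G(W)$ be congruent to $1_M$ mod $p^m$. There exist $\gamma_m,u_{m+1}\in G(W)$, congruent to $1_M$ mod $p^{m-c}$ and mod $p^{m+1}$ respectively, such that*
$$\gamma_m\,u_m\psi\,\gamma_m^{-1}=u_{m+1}\psi .$$

*Proof:* By 2.3.1 (b), the element $y=\log(u_m)$ lies in $L\cap p^mE=p^mL$. By 2.2.2, applied to $-p^{-m}y$, there is $x\in p^{m-c}L$ with $F(x)=x+y$. Both $x$ and $x+y$ lie in $p^\varepsilon L$, so their exponentials lie in $G(W)$. Take $\gamma_m=\exp(x)$. Then $\psi\gamma_m^{-1}\psi^{-1}=\exp(-F(x))=\exp(x+y)^{-1}$, and therefore
$$\gamma_m\,u_m\psi\,\gamma_m^{-1}=\exp(x)\exp(y)\exp(x+y)^{-1}\,\psi .$$
The factor in front of $\psi$ lies in $G(W)$. By 2.3.1 (a) it is congruent to $1_M$ mod $p^{m+1}$. $\square$

**3.1.2. End of the proof of 1.2.** Start with $u_n=u$, and apply the Claim for $m=n,n+1,\dots$. The products $\gamma_m\cdots\gamma_{n+1}\gamma_n$ converge to an element $\gamma\in G(W)$ congruent to $1_M$ mod $p^{n-c}$. They conjugate $u\psi$ to $u_{m+1}\psi$, and $u_{m+1}\to1_M$. Hence $\gamma\, u\psi\,\gamma^{-1}=\psi$. Being in $G(W)$, the element $\gamma$ normalizes $G$. So it is the required isomorphism. $\square$

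**3.2. Proof of 1.3.** (a) Lift the given isomorphism mod $p^N$ to an isomorphism of $W$-modules. The second $F$-crystal then becomes $(M,\varphi')$, with $(\varphi'-\varphi)(M)\subseteq p^NM$. The map $u=\varphi'\varphi^{-1}$ is linear. As $\varphi^{-1}(M)\subseteq p^{-h}M$, we have
$$u-1_M=(\varphi'-\varphi)\varphi^{-1}\in p^{N-h}E .$$
Since $N-h\ge h(r^2-1)+\varepsilon$, we conclude by (1) and 1.2, applied with $G=\mathbf{GL}_M$ and $g=1_M$.

(b) By Dieudonné theory [1, Ch. III], $D$ is determined by its Dieudonné module $(M,\varphi)$. We have $pM\subseteq\varphi(M)$, and $D[p^N]$ determines $(M/p^NM,\varphi)$. Apply (a) with $h=1$. $\square$

**3.3. Remark.** The exponent in 2.2.2 is optimal. Take a basis of $L$ with $F(e_i)=p^{-s}e_{i+1}$ for $i<v$ and $F(e_v)=p^{s(v-1)}e_1$. If $x=\sum x_ie_i$ satisfies $x-F(x)=e_1$, then
$$x_1-\sigma^v(x_1)=1,\qquad x_v=p^{-s(v-1)}\sigma^{v-1}(x_1).$$
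The first equation gives $\mathrm{ord}_p(x_1)\le0$, so $\mathrm{ord}_p(x_v)\le-s(v-1)$. We do not claim that $n_{\rm fam}$ is optimal.

## §4 Proof of Main Theorem B

In 4.1 we prove an integrality statement over a valuation ring. In 4.2 we use it to treat a special kind of base, and in 4.3 we reduce the general case to that one.

Let $R$ be a perfect ring. An $F$-crystal over $R$ whose underlying module is free is given by an operator $A\sigma$ on columns, where $A$ is a square matrix over $W(R)$ that is invertible over $B(R)$ (see [4, 2.1]).

**4.1. Key Lemma.** *Let $C$ be an algebraically closed field of characteristic $p$, complete for a non-trivial real valuation. Let $V$ be its valuation ring and $\kappa$ its residue field. Let $A$ be a $d\times d$ matrix over $B(V)$, invertible over $B(C)$, and put $\Phi=A\sigma$. Assume that:*

**(i)** *over $B(C)$, the smallest slope of $\Phi$ is $0$ and has multiplicity one;*

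**(ii)** *the reduction of $\Phi$ fixes a non-zero vector of $B(\kappa)^d$.*

*If a column $x$ and a row $\xi$ over $B(C)$ satisfy $A\sigma(x)=x$ and $\xi A=\sigma(\xi)$, then their entries lie in $B(V)$.*

This is a form of Katz's splitting results over perfect valuation rings [4, 2.7]. The argument for $x$ is the one known as Dwork's trick.

*Proof:* Write $\Phi^n=A_n\sigma^n$, where $A_n=A\sigma(A)\cdots\sigma^{n-1}(A)$. By (i) and 2.4 (a), $\Phi$ preserves a lattice of $B(C)^d$. So there is $e\ge0$ such that all the matrices $p^eA_n$ have entries in $W(C)\cap B(V)=W(V)$.

*The row.* We may assume that $\xi$ has entries in $W(C)$. Let $\xi_i\in C^d$ be the row of its $i$-th digits. Fix $i$, and choose $\lambda\in V\setminus\{0\}$ with $\lambda\xi_j\in V^d$ for all $j\le i+e$. Then $[\lambda]\xi\in W(V)^d+p^{i+e+1}W(C)^d$. Hence the same holds, for every $n$, for
$$[\lambda]\,\xi\cdot p^eA_n=p^e[\lambda]\,\sigma^n(\xi).$$
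Reading off the digits of index $i+e$ gives $\lambda\xi_i^{p^n}\in V^d$ for all $n$, where powers are taken entrywise. As the valuation is real, $\xi_i\in V^d$.

*The column.* Choose a non-zero $\pi$ in the maximal ideal of $V$, and give $W(V)$ the $(p,[\pi])$-adic topology. It is complete and separated, because $V$ is $\pi$-adically so. The map $\sigma$ is continuous, and so is the reduction map to $W(\kappa)$ with its $p$-adic topology. If $a\in W(V)$ reduces to $0$, then all its digits have positive valuation, so $\sigma^n(a)\to0$.

By (ii) there is a non-zero fixed vector $\bar z\in p^eW(\kappa)^d$. Lift it to $z\in p^eW(V)^d$. Then $\delta=\Phi(z)-z$ lies in $W(V)^d$ and reduces to $0$. The vectors $z_n=p^e\Phi^n(z)\in W(V)^d$ satisfy
$$z_{n+1}-z_n=p^eA_n\,\sigma^n(\delta)\longrightarrow0 .$$
Let $z_\infty\in W(V)^d$ be their limit. Passing to the limit in $p^eA\sigma(z_n)=p^ez_{n+1}$ shows that $\Phi(z_\infty)=z_\infty$. Moreover $z_\infty$ reduces to $p^e\bar z\neq0$. By (i) and 2.4 (a), we get $x\in\mathbf Q_p\,z_\infty\subseteq B(V)^d$. $\square$

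**4.2. Theorem.** *Let $R_0$ be an integral domain of finite type over $\mathbf F_p$. Let $K$ be an algebraic closure of its field of fractions, and let $R$ be the integral closure of $R_0$ in $K$. Consider an $F$-crystal over $S=\mathrm{Spec}(R)$ given by a matrix $A$, with generic Newton polygon $\mathcal N$. Suppose that the stratum $U$ of $\mathcal N$ is the inverse image of an open subset $U_0$ of $\mathrm{Spec}(R_0)$. Then $U$ is affine.*

*Proof:* Put $R'=\Gamma(U,\mathcal O_S)$. It is a perfect subring of $K$ that contains $R$. We will show that the Newton polygon equals $\mathcal N$ on all of $\mathrm{Spec}(R')$.

**4.2.1. Valuations.** *If $f\in K\setminus R'$, then $f$ has negative value for some real valuation of $K$ that is non-negative on $R$ and has its center in $U$.*

To see this, let $R_1$ be the normalization of $R_0$ in the finite extension $\mathrm{Frac}(R_0)(f)$. It is a noetherian normal domain. Let $U_1\subseteq\mathrm{Spec}(R_1)$ be the inverse image of $U_0$. The function $f$ is not regular on $U_1$, so it has a pole at a point of codimension one of $U_1$. Any extension to $K$ of the corresponding discrete valuation has the required properties.

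**4.2.2. Eigenvectors.** Let $(a,b)\neq(0,0)$ be a vertex of $\mathcal N$, the right endpoint included. Put
$$A^{(a)}=p^{-b}\textstyle\bigwedge^aA,\qquad \Phi=A^{(a)}\sigma .$$
At a geometric point $y$ of $S$ with Newton polygon $\mathcal N_y$, the smallest slope of $\Phi$ is $\mathcal N_y(a)-b$. At points of $U$ this slope is $0$, and it has multiplicity one because $(a,b)$ is a vertex.

Over $B(K)$, let $x$ be a non-zero fixed column. Let $\xi$ be the linear form that sends $x$ to $1$ and kills the summand of positive slopes. Then
$$A^{(a)}\sigma(x)=x,\qquad \xi A^{(a)}=\sigma(\xi),\qquad \xi x=1. \tag{3}$$

Take any non-trivial real valuation of $K$ that is non-negative on $R$ and has its center in $U$. The completion $C$ of $K$ and its residue field $\kappa$ are algebraically closed. Both define geometric points of $U$, so 4.1 applies to $A^{(a)}$. It shows that all digits of the entries of $x$ and $\xi$ have non-negative valuation. By 4.2.1 these digits lie in $R'$. Thus $x$ and $\xi$ are defined over $B(R')$.

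**4.2.3. End of the proof of 4.2.** Let $y$ be a geometric point of $\mathrm{Spec}(R')$. By (3), the image of $x$ at $y$ is a non-zero fixed vector of $\Phi$. So $0$ is a slope of $\Phi$ at $y$, which gives $\mathcal N_y(a)\le b$. This holds at every vertex $(a,b)$ of $\mathcal N$, so $\mathcal N_y\le\mathcal N$ by convexity. On the other hand $\mathcal N_y\ge\mathcal N$ by 2.4 (b). Hence $\mathcal N_y=\mathcal N$.

Therefore $\mathrm{Spec}(R')\to S$ factors through a morphism $\rho:\mathrm{Spec}(R')\to U$. The canonical morphism $U\to\mathrm{Spec}(R')$ is a section of $\rho$. As $\rho$ is separated, this section is a closed embedding. So $U$ is affine. $\square$

**4.3. Proof of 1.6.** Let $U$ be a stratum. The statement is local on $S$, so we may assume that $S=\mathrm{Spec}(R)$ and that the evaluation of $\mathfrak C$ at $R$ is free of rank $r\ge1$. We must show that $U$ is affine. By 2.4 (c) we may replace $R$ by its perfection. Then $\mathfrak C$ is given by a matrix $A$ over $W(R)$, and $AA'=p^h$ for some $h\ge0$ and some matrix $A'$ over $W(R)$.

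Put $N=hr^2+\varepsilon$. Let $A_0$ and $A_0'$ be obtained from $A$ and $A'$ by deleting all digits of index at least $N$. Let $R_0\subseteq R$ be the $\mathbf F_p$-algebra generated by the finitely many remaining digits.

Over $W(R_0^{\rm perf})$ we have $A_0A_0'\equiv p^h\bmod p^N$. As $N>h$, the matrix $A_0A_0'$ is $p^h$ times an invertible matrix. So $A_0$ defines an $F$-crystal over $R_0^{\rm perf}$. By 1.3 (a), the $F$-crystals defined by $A$ and $A_0$ are isomorphic at every geometric point of $S$. Hence $U$ is the reduced inverse image of a stratum of $A_0$, and it suffices to prove that the latter is affine. We may thus assume that $R=R_0^{\rm perf}$ and $A=A_0$.

Now $S$ is homeomorphic to $\mathrm{Spec}(R_0)$. Let $\mathfrak p_1,\dots,\mathfrak p_t\subset R_0$ be the generic points of $U$. Let $S_i$ be the normalization of $\mathrm{Spec}(R_0/\mathfrak p_i)$ in an algebraic closure of its function field. It is perfect, hence an $S$-scheme, and it is integral over $S$.

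Since $U$ is open in its closure, its inverse image $U_i$ in $S_i$ comes from a non-empty open subset of $\mathrm{Spec}(R_0/\mathfrak p_i)$. Moreover $U_i$ is the generic stratum of the pull back of $\mathfrak C$ to $S_i$. By 4.2, each $U_i$ is affine. The morphism $\coprod_i U_i\to U$ is integral and surjective, so $U$ is affine by 2.4 (c). $\square$
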